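\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\EH{\mathcal{EH}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title[The extended Haagerup modular data are sporadic]
{The extended Haagerup modular data are sporadic among grafted modular data}
\author{Claude}
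\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18M20; Secondary 46L37, 11D59}
\keywords{modular data, subfactors, grafting, Gaussian periods, Thue equations}

\begin{document}

\begin{abstract}
The modular data of the Haagerup, Asaeda--Haagerup and extended Haagerup subfactors each consist of a block of prime level $p$ and a block of level prime to $p$, grafted along the Galois orbit of the unit object. The first two belong to infinite families. We classify the grafts for which $p\geq5$ and $p^2$ does not divide the global dimension, with no bound on the rank or on the size of the orbit. Either the block of level $p$ is a Weil representation, as in the known families, or the modular data come from $SU(2)_{p-2}$, or we are in one of four sporadic cases with $p\in\{7,13\}$.

The sporadic cases come from exceptional solutions of a Thue equation. Exactly one of them is realized by a Drinfeld center, and its modular data are those of the extended Haagerup subfactor. We also show that a principal series representation of $SL_2(\F_p)$ can be the block of level $p$ only for $p=7$ and $p=13$.
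\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the modular data of the extended Haagerup subfactor cannot be continued to an infinite series in the way that those of the Haagerup subfactor can.

The Haagerup, Asaeda--Haagerup and extended Haagerup subfactors were all once regarded as sporadic \cite{BMPS}. For the Haagerup subfactor, strong evidence to the contrary came from modular data. Evans and Gannon split its $S$-matrix into two blocks which meet only in a $2\times2$ vacuum block, and they obtained infinite families by varying the blocks \cite{EG11,EG14}. They called this operation grafting. Grossman and Izumi \cite{GI} built the two blocks from a general pair of metric groups, and in this way placed the Asaeda--Haagerup modular data in an infinite family as well. In their construction, integrality becomes a Diophantine condition on the vacuum block, and Frobenius--Schur indicators eliminate some of its solutions. Infinite families of quadratic categories have recently been shown to exist \cite{Hu,RW,GSY}.

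The corresponding problem for the extended Haagerup subfactor has remained open. Its fusion categories have no known relation to groups, quantum groups or quadratic categories \cite{GMPPS}. Let $\EH$ be one of them. Gannon and Morrison \cite{GM} computed the modular data of the Drinfeld center $\cZ(\EH)$, and these are again a graft. There is a block of level $13$ and a block of level $5$, but now the vacuum block has size $3$. To continue this example one would like to vary the prime $13$, the other block, or the size of the vacuum block. The problem of grafting along vacuum blocks larger than $2\times 2$ was already raised in \cite[Section 3.3]{EG11}.

We run the method of \cite{GI} in reverse and allow all three variations at once. Call a modular category $\cC$ \emph{grafted at} a prime $p\geq5$ if its representation of $SL_2(\Z)$ is the sum of a block of $p$-power level and a block of level prime to $p$, with the unit object in neither (Definition \ref{graft}). The centers of the three subfactors are grafted at $13$, $17$ and $13$, respectively, and in each case $p^2$ does not divide $\dim\cC$. Theorem \ref{main} says that these two properties leave only the following possibilities, up to Galois conjugation.

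\begin{enumerate}
\item The vacuum block has size $2$, and the block of level $p$ is the even Weil representation of a metric group of order $p$, as in \cite{EG11,EG14,GI}.
\item $\cC$ has the modular data of the center of the even part of $SU(2)_{p-2}$.
\item $p=7$, and $\cC$ has the modular data of the adjoint part of $Sp(6)_3$.
\item $p=7$, and $\cC$ has rank $12$ and dimension $3926.66\ldots$.
\item $p=13$, and $\cC$ has the modular data of $(F_4)_4$.
\item $p=13$, and $\cC$ has the modular data of $\cZ(\EH)$.
\end{enumerate}

All the cases except possibly (4) occur, and only (1), (2) and (6) occur for Drinfeld centers. The list is short because, once the vacuum block has size at least $3$, the Diophantine condition is a Thue equation. The extended Haagerup subfactor corresponds to the solution $(a,b)=(7,5)$ of
$$a^3+a^2b-4ab^2+b^3=\pm13,$$
and $(F_4)_4$ corresponds to the solution $(-5,2)$. Thus the modular data of $\cZ(\EH)$ are obtained from those of a quantum group by keeping one block and exchanging the other.

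For $\cZ(\EH)$, the block of level $13$ is a principal series representation. Theorem \ref{principal} shows, with no assumption on the dimension, that this can happen only for $p=7$ and $p=13$.

The phrase ``infinite series'' has no formal definition, and what we settle is the question for grafts with one of the two properties above. We make no claim about categories which are not grafted at a prime, and we classify modular data rather than categories. The closest earlier classification is that of Yu \cite{Yu}. It shows that a sum of two even Weil representations of prime levels $p<q$ can come from a modular category only if $q=p+4$, so it lies within the setting of vacuum blocks of size $2$. The computer classification in \cite{NRW} stops at rank $12$, and \cite{GM} starts from the known dimensions of the $22$ simple objects. Our treatment of the block of level $p$ is in the spirit of Brauer's theory of exceptional characters \cite{Br}.

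Section 2 contains preliminaries on modular data and Gaussian periods. In Section 3 we express the block of level $p$ in terms of periods. In Section 4 we derive and solve the Thue equation, using the results of Hoshi \cite{Ho} and of Bilu, Hanrot and Voutier \cite{BHV}. Section 5 gives the examples and the classification, and Section 6 treats the principal series.

\section{Preliminaries}

\subsection{Modular data}\label{md}

Let $\cC$ be a modular category over $\C$, not necessarily unitary. Let $J$ be its set of simple objects, with unit $0$, dimensions $d_j$ and twists $\theta_j$, and let $D=\sqrt{\dim\cC}$. The matrix $S$ is symmetric and unitary, the entries $S_{0j}=d_j/D$ are real and non-zero, and $T=\mathrm{Diag}(\theta_j)$. We have $(ST)^3=\xi S^2$, where $\xi=D^{-1}\sum_jd_j^2\theta_j$.

We always assume $\xi^4=1$. Then $s=\xi^{-1}S$ and $t=T$ are the images of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
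$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$
under a unitary representation $\rho$ of $SL_2(\Z)$ on $V=\C^J$. We denote the standard basis by $e_j$, and inner products are linear in the first variable. Passing to a Galois conjugate of $\cC$ conjugates the entries of $s$ and $t$. Divisibility always refers to the ring of algebraic integers.

Let $N$ be the order of $t$. We use the following known facts.
\begin{enumerate}
\item[(M1)] The characters of the Grothendieck ring $R$ are $\chi_j(k)=s_{kj}/s_{0j}$. The numbers $\chi_j(k)$, $1/s_{0j}$ and $Ds_{jk}$ are algebraic integers. The primitive idempotent belonging to $\chi_j$ has coefficient $S_{0j}^2$ at the unit.

\item[(M2)] (\cite[Theorem II]{DLN}.) The representation $\rho$ factors through $SL_2(\Z/N)$ and has entries in $\Q(\zeta_N)$. For $a\in(\Z/N)^\times$, the matrix $P_a=\rho(\mathrm{Diag}(a^{-1},a))$ is a signed permutation matrix, and the automorphism $\sigma_a:\zeta_N\mapsto\zeta_N^a$ satisfies $\sigma_a(s)=sP_a$. If $P_ae_j=\pm e_k$, then $\theta_k=\theta_j^{a^2}$.

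\item[(M3)] (\cite{NS}.) The indicator $\nu_m(X)$ is additive in $X$, and it is the trace of an operator on $\Hom(1,X^{\otimes m})$ whose $m$-th power is the identity. For simple $k$ we have $\nu_2(k)\in\{0,\pm1\}$ and $\nu_m(k)=\sum_{i,j}N_{ij}^kS_{0i}S_{0j}(\theta_j/\theta_i)^m$.

\item[(M4)] (\cite{BNRW}.) The integer $N$ and the norm of $\dim\cC$ have the same prime divisors.
\end{enumerate}
Substituting the Verlinde formula in (M3) gives
\begin{equation}\label{FS}
\nu_m(X)=\sum_{j\in J}\chi_j(X)\,|(s^{-1}t^ms)_{0j}|^2 .
\end{equation}
For invertible $\gamma$, multiplying out $2\times2$ matrices gives
\begin{equation}\label{Bruhat}
s^{-1}t^{-\gamma}s=t^{1/\gamma}\,sP_{1/\gamma}\,t^{1/\gamma}.
\end{equation}
We write $SL_2(\Z/N)=\prod_\ell G_\ell$, where $G_\ell$ is the factor of $\ell$-power level. The analogue of Eq.(\ref{Bruhat}) holds in each factor.

The next lemma adapts the proof of Cauchy's theorem in \cite{KSZ,BNRW} to a single column of $s$.

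\begin{lemma}\label{local}
Let $\ell$ be a prime, and assume that $e_w$ is fixed by $G_\ell$. Then every $s_{jw}$ is integral at the primes above $\ell$, and $s_{0w}$ is a unit at these primes.
\end{lemma}

\begin{proof}
The set $F$ of all such $w$ is stable under the permutations in (M2). Hence
$$I=\{X\in R;\ \chi_j(X)=0\text{ for all }j\notin F\}$$
is an ideal whose complex span contains the primitive idempotents belonging to $F$. Note that $I\cap\ell R=\ell I$. Let $\tau=\nu_1$ be the coefficient of the unit.

Let $m$ be a power of $\ell$ which is congruent to $1$ modulo the prime-to-$\ell$ part of $N$. For $w\in F$ we have $s^{-1}t^mse_w=s^{-1}tse_w$, so Eq.(\ref{FS}) gives $\nu_m=\tau$ on $I$. On the other hand, (M3) gives $\nu_m(X)\equiv\tau(X^m)$ modulo any prime above $\ell$. This holds for all $X\in R$, since $X$ is congruent modulo $\ell R$ to the class of an object. Thus
$$\tau(X)\equiv\tau(X^m)\pmod\ell,\qquad X\in I,$$
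for arbitrarily large $m$. If $X\in I$ is nilpotent modulo $\ell$, we get $\tau(XY)\equiv0$ for all $Y\in R$, and so $X\in\ell I$.

Therefore $I/\ell I$ has no non-zero nilpotent elements, and it is a product of finite fields. Lifting its identity element, we see that $I\otimes\Z_\ell$ is a finite \'etale $\Z_\ell$-algebra. It splits over the integers of $\overline{\Q}_\ell$, so its primitive idempotents have integral coefficients. By (M1), $s_{0w}$ is then a unit above $\ell$, and $s_{jw}=s_{0w}\chi_w(j)$ is integral.
\end{proof}

\subsection{Grafted categories}

From now on $p\geq5$ is a prime. Let $V'$ be the space of $G_p$-fixed vectors, let $V_p$ be its orthogonal complement, and let $N'$ be the prime-to-$p$ part of $N$.

\begin{definition}\label{graft}
We say that $\cC$ is \emph{grafted at $p$} if $\xi^4=1$, the prime $p$ divides $N$, the order of each twist is either a power of $p$ or prime to $p$, and $e_0\notin V_p$.
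\end{definition}

The last condition is automatic if some $\theta_j\neq1$ has order prime to $p$, because then $se_j\in V'$. It is also automatic if $\cC=\cZ(\cA)$ for a spherical fusion category $\cA$. In that case $\xi=1$, $D=\dim\cA$, and the class of the object induced from the unit of $\cA$ is fixed by $s$ and $t$.

Assume that $\cC$ is grafted at $p$. If both $G_p$ and $SL_2(\Z/N')$ acted non-trivially on an irreducible summand of $V$, then $t$ would have an eigenvalue of mixed order. Hence $SL_2(\Z/N')$ acts trivially on $V_p$, and $V=V_p\oplus V'$ is the decomposition into blocks described in the introduction. We set
$$W=\{w\in J;\ p\text{ divides the order of }\theta_w\},\qquad y_w=p\,s_{0w}.$$
For $w\in W$ we have $e_w\in V_p$. Since $s_{0w}\neq0$, we have $e_0\notin V'$. By (M2) and Lemma \ref{local},
\begin{equation}\label{punit}
y_w\in\Q(\zeta_{N/N'}),\text{ and }y_w\text{ is a unit at every prime not above }p.
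\end{equation}

\subsection{Gaussian periods}

Let $\zeta=\zeta_p$. Fix a generator $g$ of $\F_p^\times$, and write $x=g^{\ind x}$. For a factorization $p-1=nf$, the periods
$$\eta_k=\sum_{\ind x\equiv k\ (\mathrm{mod}\ n)}\zeta^x,\qquad k\in\Z/n,$$
form an integral basis of the subfield $K\subset\Q(\zeta)$ of degree $n$. They satisfy
\begin{equation}\label{orth}
\sum_k\eta_k=-1,\qquad \sum_k\eta_{i+k}\overline{\eta_{j+k}}=p\delta_{ij}-f.
\end{equation}
We denote by $\fp$ the unique prime of $K$ above $p$, and by $\Tr$ and $\Nm$ the trace and norm of $K$.

\begin{lemma}\label{periods}
Assume $n\geq2$.\\
$(1)$ We have $\eta_k\equiv f\pmod\fp$, and $\eta_i-\eta_j$ has $\fp$-adic valuation $1$ for $i\neq j$.\\
$(2)$ If all these differences are units away from $p$, then $n\leq3$ or $f\leq2$.
\end{lemma}

\begin{proof}
(1) Let $\pi=\zeta-1$ and $\omega=g^f$. The sum of $x^i$ over $\ind x\equiv k$ vanishes in $\F_p$ for $0<i<f$, and it equals $f\omega^k$ for $i=f$. Expanding $(1+\pi)^x$, we get
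$$\eta_k\equiv f+\frac{f}{f!}\,\omega^k\pi^f\pmod{\pi^{f+1}}.$$
Since $\omega$ has order $n$, the statement follows.

(2) The number $(\eta_i-\eta_j)/(\eta_0-\eta_1)$ is a unit, and all its conjugates are congruent to $(\omega^i-\omega^j)/(1-\omega)$ modulo $\fp$. Its norm is $\pm1$. Hence $(z-z')^{2n}=\lambda:=(1-\omega)^{2n}$ for all distinct $n$-th roots of unity $z,z'\in\F_p$.

Assume $f\geq3$. We apply Stepanov's method in the form used by Hanson and Petridis \cite{HP}. Let
$$Q(X)=\sum_{z^n=1}z\,(X-z)^{n-1}\big((X-z)^{2n}-\lambda\big)\in\F_p[X].$$
Its leading term is $\pm n\binom{3n-1}{n-1}X^{2n}$, which is non-zero as $3n-1<p$. If $z_0^n=1$ and $0\leq j\leq n-2$, the coefficient of $(X-z_0)^j$ in $Q$ is
$$\lambda\left(\binom{3n-1}{j}-\binom{n-1}{j}\right)\sum_{z^n=1}z\,(z_0-z)^{n-1-j}.$$
The difference of binomial coefficients vanishes for $j=0$, and the sum vanishes for $j\geq1$. Counting zeros gives $n(n-1)\leq2n$.
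\end{proof}

\begin{remark}
Part (2) shows that for $n\geq4$ the ring of integers of $K$ equals $\Z[\eta_0]$ only if $f\leq 2$. This was conjectured by Gallas \cite{Ga}.
\end{remark}

\section{The block of level $p$}

In this section $\cC$ is grafted at $p$.

\subsection{The level}

\begin{lemma}\label{level}
Assume that $p^2$ does not divide $\dim\cC$. Then $N=pN'$, and $y_w\in(1-\zeta)\Z[\zeta]$ for all $w\in W$.
\end{lemma}

\begin{proof}
Write $N=p^rN'$. There is a valuation $v$ of $\overline\Q$ with $v(p)=1$ and $v(D)<1$, and (M1) gives $v(y_w)>0$. By Eq.(\ref{punit}), $y_w$ is a non-zero element of the unique prime ideal of $\Z[\zeta_{p^r}]$ above $p$. It remains to show $r=1$.

Since $s$ is unitary and $s_{00}\neq0$, we have
\begin{equation}\label{mass}
\sum_{w\in W}|y_w|^2<p^2.
\end{equation}
The average of $|y_w|^2$ over a Galois orbit of objects is the average of the conjugates of a totally positive algebraic integer, so it is at least $1$. Thus $|W|<p^2$. An object whose twist has order $p^r$ has at least $p^{r-1}(p-1)/2$ Galois conjugates. Hence $r\leq2$.

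Assume $r=2$, and take $a\equiv1+p\pmod{p^2}$ with $a\equiv1\pmod{N'}$. Then $P_a^p=1$. Suppose first that $P_ae_0=e_0$. Then $y_w\in(1-\zeta)\Z[\zeta]$, so $y_w=\sum_{x\in\F_p}c_x\zeta^x$ with integers $c_x$ of sum $0$. The average of the conjugates of $|y_w|^2$ is $p\sum_xc_x^2/(p-1)\geq2p/(p-1)$. An orbit of size at least $p(p-1)/2$ now contradicts Eq.(\ref{mass}).

Otherwise $e_0$ lies in a cycle of length $p$, and every $p$-th root of unity is an eigenvalue of $P_a$ on the $t$-fixed vectors. We decompose $V$ under the normal subgroup $\{1+pY;\ Y\in\mathfrak{sl}_2(\F_p)\}$ of $G_p$. Its characters are
$$1+pY\mapsto\zeta^{\operatorname{tr}(XY)},\qquad X=\begin{pmatrix}\alpha&\beta\\\gamma&-\alpha\end{pmatrix},$$
and the set of $X$ which occur in $V$ is stable under conjugation. The eigenvectors just found show that for every $\alpha$, some $X$ with $\gamma=0$ occurs. So every $X$ for which $-\det X$ is a non-zero square occurs. Among these, $p(p-1)^2/2$ have $\gamma\neq0$, and their eigenspaces lie in the span of $W$. This contradicts $|W|<p^2$.
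\end{proof}

\subsection{General formulae}\label{formulae}

We now assume only that $N=pN'$. Choose $a\equiv g\pmod p$ with $a\equiv1\pmod{N'}$, and set $\sigma=\sigma_a$ and $P=P_a$. Let $n$ be the least positive integer with $P^ne_0=\pm e_0$. The sign is $+$, because $P$ fixes $V'$ and $e_0$ is not orthogonal to $V'$. We use the periods for this $n$, and set
$$u_k=P^ke_0\quad(k\in\Z/n),\qquad u=\sum_ku_k.$$
Up to sign, the $u_k$ are the basis vectors of a set $\Omega$ of $n$ objects of twist $1$. We have $u_k-u_l\in V_p$ and $su_k=\sigma^k(se_0)$. In particular $y_w\in K$.

On $V_p$, the operator $P^{(p-1)/2}$ agrees with $s^2$, and $s^2u_k=\xi^2u_k$. Thus $P^{(p-1)/2}(u_0-u_1)=\xi^2(u_0-u_1)$. For $n\geq3$ this forces $\xi^2=1$ and $n\mid(p-1)/2$. In particular $2n<p$ in all cases.

Let $s_p$ and $t_p$ be the images of the two standard generators of $G_p$. We set
$$\beta(k)=\inpr{s_pu_k}{u_0},\qquad\varphi(m)=\sum_i\eta_i\,\beta(m-i),\qquad W_x=\{w;\ \theta_w=\zeta^x\}.$$
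Since $P^{-1}s_p=s_pP$, we have $\inpr{s_pu_l}{u_k}=\beta(k+l)$.

\begin{lemma}\label{gram}
For $x\in\F_p^\times$ and $k,l\in\Z/n$, we have
$$\frac1p\sum_{w\in W_x}\sigma^l(y_w)\overline{\sigma^k(y_w)}=\delta_{kl}+\varphi(k+l+\ind x).$$
\end{lemma}

\begin{proof}
The projection onto the span of $W_x$ is $E_x=p^{-1}\sum_{\gamma\in\F_p}\zeta^{\gamma x}t_p^{-\gamma}$, and $E_xs=E_xs_p$. So the left-hand side is
$$p\inpr{E_xs_pu_l}{s_pu_k}=\sum_\gamma\zeta^{\gamma x}\inpr{s_p^{-1}t_p^{-\gamma}s_pu_l}{u_k}.$$
By Eq.(\ref{Bruhat}), the inner product for $\gamma\neq0$ is $\beta(k+l-\ind\gamma)$.
\end{proof}

\begin{theorem}\label{block}
Assume that $N=pN'$ and $y_w\in\fp$ for all $w\in W$. Then $n\geq2$, $u\in V'$, and there exists $\kappa\in\Z/n$ for which the following hold.\\
$(1)$ The objects $w\in W_x$ correspond bijectively to the two-element subsets $\{i,j\}\subset\Z/n$ with $i+j=\kappa+\ind x$, and $y_w=\pm(\eta_i-\eta_j)$.\\
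$(2)$ We have $\beta(k)=(f-\overline{\eta_{k+\kappa}})/p$.\\
$(3)$ The space $V_p$ is spanned by the $u_k-u_l$ and the $e_w$ with $w\in W$. Its dimension is $(n-1)(p+1)/2$.\\
$(4)$ Up to the signs of the basis vectors, the action of $G_p$ on the span of $\Omega\cup W$ depends only on $p$, $n$ and $\kappa$.
\end{theorem}

\begin{proof}
Let $B=\sum_k\beta(k)=\inpr{s_pu}{u}/n$. Then $|B|\leq1$ and $\sum_m\varphi(m)=-B$. Summing Lemma \ref{gram} over $k$ and $l$, we get
$$\sum_{w\in W_x}\Big|\frac{\Tr y_w}{p}\Big|^2=\frac{n(1-B)}{p}\leq\frac{2n}p<1.$$
Each $\Tr y_w$ lies in $p\Z$. Hence $\Tr y_w=0$ and $B=1$. It follows that $n\geq2$ and $s_pu=u$, so $u\in V'$.

(1) Write $y_w=\sum_ia_{wi}\eta_i$ with integers $a_{wi}$. Then $\sum_ia_{wi}=0$, and Eq.(\ref{orth}) gives
\begin{equation}\label{coeff}
a_{wi}=\frac1p\sum_l\sigma^l(y_w)\overline{\eta_{i+l}}.
\end{equation}
Consider the positive semidefinite integer matrix $L_x(i,j)=\sum_{w\in W_x}a_{wi}a_{wj}$. By Lemma \ref{gram} and Eq.(\ref{orth}),
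$$L_x(i,j)=\delta_{ij}+h(i+j-\ind x),\qquad
h(m)=-\frac fp+\frac1p\sum_{k,l}\eta_k\overline{\eta_l}\,\varphi(k+l-m).$$
The function $h$ is integer-valued. The diagonal entries, for varying $x$, show that $h\geq-1$. The rows sum to zero, so $\sum_mh(m)=-1$. Thus $h(\kappa)=-1$ for some $\kappa$.

Take $x$ with $\ind x\equiv-\kappa$. Then $L_x(0,0)=0$, so the whole row vanishes, and $h(m)=0$ for $m\neq\kappa$. Therefore, for every $x$,
\begin{equation}\label{L}
L_x(i,j)=\delta_{ij}-\delta_{i+j,\,\kappa+\ind x}.
\end{equation}
The diagonal entries are $0$ or $1$. So the non-zero vectors $(a_{wi})_i$, $w\in W_x$, have disjoint supports and entries $0,\pm1$. The off-diagonal entries show that the supports are exactly the stated pairs, and that the two entries have opposite signs.

(2) We compute the left-hand side of Lemma \ref{gram} from Eq.(\ref{L}). This gives
$$p\varphi(m)=-f-\sum_i\eta_i\overline{\eta_{m+\kappa-i}}=\sum_i\eta_i\,(f-\overline{\eta_{m-i+\kappa}}).$$
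Convolution with $\eta$ is invertible by Eq.(\ref{orth}), and the formula for $\beta$ follows.

(3) By (2) we have $\sum_k|\beta(k)|^2=(f+1)/p$, and by Lemma \ref{gram} we have $\sum_{w\in W}|s_{0w}|^2=(p-1-f)/p$. These add up to $1$. So $s_pu_0$, and hence each $s_pu_k$, lies in the span $U$ of $\Omega\cup W$. By the Bruhat decomposition, the $G_p$-module generated by $u_0$ is spanned by the $u_k$ and the $t_p^js_pu_k$. It is therefore contained in $U$. Conversely, if $w\in W_x$ corresponds to $\{i,j\}$, then Eq.(\ref{coeff}) gives
\begin{equation}\label{basis}
e_w=\pm E_xs_p\sum_l\overline{\eta_{i+l}}\,u_l.
\end{equation}
Thus $U$ is this module. As $t_p$ is trivial on $U^\perp$, we have $U^\perp\subset V'$, and so $V_p$ is the orthogonal complement of $u$ in $U$. Finally $|W|=fn(n-1)/2$ by (1).

(4) The function $\inpr{\rho(\cdot)u_0}{u_0}$ on $G_p$ is determined by $n$ and $\beta$. It determines the module $U$ together with its cyclic vector $u_0$, and Eq.(\ref{basis}) recovers the basis.
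\end{proof}

Replacing $\cC$ by its conjugate under $\sigma$ adds $1$ to $\kappa$, so we may and do assume $\kappa=0$. Let $J'=J\setminus(\Omega\cup W)$. Then $V'$ is spanned by $u$ and the $e_j$ with $j\in J'$.

\begin{lemma}\label{vacuum}
Under the assumptions of Theorem \ref{block}, the set $\Omega$ is the Galois orbit of the unit. If $n\geq3$, then $u$ is fixed by every $P_a$, and the numbers
$$z=\frac{\inpr{su}{u}}n,\qquad c=\frac{pz-1}n,\qquad r_j=s_{0j}\quad(j\in J')$$
are rational. They satisfy
$$\inpr{su_l}{u_k}=\frac{c-\eta_{k+l}}p,\qquad su=zu+n\sum_{j\in J'}r_je_j,\qquad\sum_{j\in J'}r_j^2=\frac{1-z^2}n.$$
\end{lemma}

\begin{proof}
For $a\equiv1\pmod p$, the signed permutation $P_a$ fixes each $u_0-u_k$. Hence $P_au_0\in\{u_0,-u_k\}$ for every $k\neq0$. This proves the first statement, and for $n\geq3$ it gives $P_au_0=u_0$. Then every $P_a$ fixes $u$, so $su$ has rational entries. The formulae follow from Theorem \ref{block}, since $u_k-u/n\in V_p$, the operators $s$ and $s_p$ agree on $V_p$, and $K$ is real.
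\end{proof}

\section{The Thue equation}

In this section $\cC$ is grafted at $p$, the number $p^2$ does not divide $\dim\cC$, and $n\geq3$. By Lemma \ref{level}, the results of Section \ref{formulae} apply. We write $c=a/b$ in lowest terms, with $b>0$.

\subsection{Integrality}

\begin{lemma}\label{thue}
Either $n=3$ or $n=(p-1)/2$. We have
\begin{equation}\label{T}
\Nm(a-b\eta_0)=\pm p,
\end{equation}
and $1/r_j$ is an integer dividing $b$ for every $j\in J'$.
\end{lemma}

\begin{proof}
By Theorem \ref{block}(1), every difference of two distinct periods is some $\pm y_w$. Since $f$ is even, the first statement follows from Eq.(\ref{punit}) and Lemma \ref{periods}(2).

The number $1/s_{00}=pb/(a-b\eta_0)=\pm D$ is an algebraic integer, and $a-b\eta_0$ is coprime to $b$. So $(a-b\eta_0)=\fp^i$ for some $i\geq0$. As $p$ does not divide $D$, we have $i\geq1$, and hence $p\nmid b$. The difference $b(\eta_1-\eta_0)$ of two conjugates also lies in $\fp^i$, so $i=1$ by Lemma \ref{periods}(1). This proves Eq.(\ref{T}) and $(D)=b\fp^{n-1}$. By (M1), the rational number $1/r_j$ is an integer dividing $D$, so it divides $b$.
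\end{proof}

\subsection{The solutions}

We quote three Diophantine results. Recall that algebraic integers $\alpha,\alpha'$ form a Lucas pair (resp.\ a Lehmer pair) if $\alpha+\alpha'$ (resp.\ $(\alpha+\alpha')^2$) and $\alpha\alpha'$ are non-zero coprime rational integers and $\alpha/\alpha'$ is not a root of unity. For odd $m$, let $U_m=(\alpha^m-\alpha'^m)/(\alpha-\alpha')\in\Z$.

\begin{enumerate}
\item[(D1)] (\cite[Corollary 1.6]{Ho}.) Let $F_m(X,Y)=X^3-mX^2Y-(m+3)XY^2-Y^3$, where $m\geq-1$ and $m^2+3m+9$ is prime. The only integer solutions of $F_m(X,Y)=m^2+3m+9$ are $(2,1)$, $(1,-3)$, $(-3,2)$ for $m=-1$, and $(-5,-2)$, $(-2,7)$, $(7,-5)$ for $m=1$.

\item[(D2)] (\cite{BHV,Vo}.) For a Lehmer pair and a prime $\ell\geq11$, the integer $U_\ell$ has a prime divisor which does not divide $(\alpha-\alpha')^2$, except when $\ell=13$ and $((\alpha+\alpha')^2,(\alpha-\alpha')^2)=\pm(1,-7)$.

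\item[(D3)] (\cite{BHV,Vo}.) If $U_\ell=\pm1$ for a Lucas pair and a prime $\ell\geq5$, then $(\alpha-\alpha')^2\in\{5,-7,-11,-15,-19,-40,-76,-1364\}$.
\end{enumerate}

\begin{lemma}\label{solutions}
Either $n=(p-1)/2$, $c=2$ and $J'=\emptyset$, or $n=3$, $r_j=\pm1/b$ for all $j\in J'$, and the parameters form one of the following columns:
$$\begin{array}{c|ccccc}
p&7&7&13&13&13\\
c&-3/2&-1/3&-5/2&7/5&2/7\\
z&-1/2&0&-1/2&2/5&1/7\\
|J'|&1&3&1&7&16
\end{array}$$
\end{lemma}

\begin{proof}
Assume $n=3$. By Gauss's formula, $3\eta_0+1$ is a root of $X^3-3pX-pL$, where $4p=L^2+27M^2$, and the discriminant of $\eta_0$ is $p^2M^2$. The differences of periods have norm $\pm p$, so $M^2=1$. Writing $|L|=2m+3$, we get $p=m^2+3m+9$.

If $\vartheta$ is a root of $F_m(X,1)$, then $3\vartheta-m$ is a root of $X^3-3pX-p(2m+3)$. So $\eta_0\in\pm\vartheta+\Z$ for a suitable root, and Eq.(\ref{T}) is equivalent to $F_m=\pm p$. By (D1), $p$ is $7$ or $13$. The minimal polynomial of $\eta_0$ is $X^3+X^2-2X-1$ for $p=7$ and $X^3+X^2-4X+1$ for $p=13$. Thus $\eta_0=\vartheta$ and $c\in\{2,-1/3,-3/2\}$ in the first case, while $\eta_0=-\vartheta$ and $c\in\{-5/2,2/7,7/5\}$ in the second.

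Assume $n=(p-1)/2$ and $p\geq11$. Then $a\equiv2b\pmod p$ by Lemma \ref{periods}(1). Choose $\alpha,\alpha'$ with $\alpha^2+\alpha'^2=a$ and $\alpha\alpha'=b$. If $\alpha/\alpha'$ is a root of unity, then $c\in\{0,\pm1,\pm2\}$, and the congruence gives $c=2$. Otherwise we have a Lehmer pair with $U_p=\Nm(a-b\eta_0)=\pm p$, and $p$ divides $(\alpha-\alpha')^2=a-2b$. This contradicts (D2), since $13\nmid7$.

Finally $z=(nc+1)/p$. For $c=2$ we get $z=1$, so $J'$ is empty. In the other cases $b$ is prime and $|r_j|<1$. Hence $r_j=\pm1/b$ and $|J'|=b^2(1-z^2)/3$.
\end{proof}

\subsection{The second indicator}

One solution is ruled out by $\nu_2$. The relation between $\nu_2$ and the Galois action for odd $N$ which we use here goes back to \cite{CG}.

\begin{lemma}\label{nu2}
The case $(p,c)=(13,2/7)$ does not occur.
\end{lemma}

\begin{proof}
We have $(D)=7\fp^2$, so $N$ is odd by (M4). Take $g=2$, so that $\ind(-1/2)\equiv2\pmod3$. Eq.(\ref{Bruhat}) with $\gamma=-2$ gives $|(s^{-1}t^2s)_{0j}|=|\sigma^2(s_{0j})|$. Let $k$ be the object with $e_k=\pm u_2$. Then Eq.(\ref{FS}) reads
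$$\pm\nu_2(k)=\sum_{j\in J}\frac{\sigma^2(s_{0j})^3}{s_{0j}}
=\frac1{169}\Tr\frac{(c-\eta_2)^3}{c-\eta_0}+\frac4{169}\Tr\frac{(\eta_2-\eta_0)^3}{\eta_0-\eta_1}+\frac{16}{49},$$
where the three terms come from $\Omega$, $W$ and $J'$. Here
$$(\eta_0,\eta_1,\eta_2)\approx(0.2738906,\ 1.3772029,\ -2.6510934).$$
The first term is $621/49$ and the second is $0$. So $\nu_2(k)=\pm13$, which contradicts (M3).
\end{proof}

As a check, the same sum for $c=7/5$ is $18/25+0+7/25=1$.

\section{The classification}

\subsection{Examples}\label{examples}

Each of the following categories is grafted at the stated prime $p$, and its dimension is not divisible by $p^2$.

\subsubsection{Quadratic categories}
The centers of the Haagerup and Asaeda--Haagerup categories have $p=13$ and $p=17$, respectively, and $n=2$ (see \cite{EG11,GI}).

\subsubsection{$SU(2)_{p-2}$}
Let $\cA_p$ be the even part of $SU(2)_{p-2}$. It is modular, its twists are $p$-th roots of unity, and $\dim\cA_p=p/(2-\zeta-\zeta^{-1})$. Its center has rank $(p-1)^2/4$.

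\subsubsection{$Sp(6)_3$}
The adjoint part has rank $10$ and $\xi=1$. Its twists are $1,1,1,-1$ and the six primitive seventh roots of unity. The Kac--Peterson formula gives $D\approx23.18$, with valuation $2/3$ at $p=7$.

\subsubsection{$(F_4)_4$}
The rank and the central charge are both $16$, so $\xi=1$. The twist of a weight $\lambda$ is $\zeta_{26}^{C(\lambda)}$, where $C(\lambda)$ is the Casimir eigenvalue. This integer is even for all the weights but one, for which it is $39$. The Kac--Peterson formula gives $D\approx86.04$, with valuation $2/3$ at $p=13$.

\subsubsection{Extended Haagerup}
By \cite{GM}, the category $\cZ(\EH)$ has rank $22$, and $\rho$ is the sum of a $14$-dimensional irreducible representation of level $13$ and a representation of level $5$. The norm of $D\approx570.25$ is $5^3\cdot13^2$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cC$ be a modular category which is grafted at a prime $p\geq5$, and assume that $p^2$ does not divide $\dim\cC$. Let $n$ be the size of the Galois orbit of the unit. Then one of the following holds.\\
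$(1)$ We have $n=2$, and $V_p$ is an even Weil representation of $SL_2(\F_p)$, of dimension $(p+1)/2$.\\
$(2)$ We have $\dim\cC=p^2/(c-\eta)^2$ for a Gaussian period $\eta$ of degree $n$, and the parameters form one of the following rows:
$$\begin{array}{ccccl}
p&n&c&\text{rank}&\text{example}\\\hline
\geq7&(p-1)/2&2&(p-1)^2/4&\cZ(\cA_p)\\
7&3&-3/2&10&\text{adjoint part of }Sp(6)_3\\
7&3&-1/3&12&\\
13&3&-5/2&16&(F_4)_4\\
13&3&7/5&22&\cZ(\EH)
\end{array}$$
In each row with an example, $\cC$ has the modular data of a Galois conjugate of that example.
\end{theorem}

\begin{proof}
If $n=2$, then $V_p$ has dimension $(p+1)/2$ and no invariant vectors. A non-trivial irreducible representation of $SL_2(\F_p)$ has dimension at least $(p-1)/2$. So $V_p$ is irreducible, and it is one of the two even Weil representations.

If $n\geq3$, the table follows from Theorem \ref{block} and Lemmas \ref{vacuum}, \ref{solutions} and \ref{nu2}. The dimension of each listed example has degree at least $3$ over $\Q$. Hence it falls under (2), and its prime and rank determine its row.

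It remains to prove uniqueness. We conjugate both $\cC$ and the example so that $\kappa=0$, and we change the signs of the $e_j$, $j\in J'$, so that $r_j>0$. By Theorem \ref{block}(4), it suffices to determine $s$ and $t$ on $V'$. The vector $u$ is fixed by $t$ and by all the $P_a$. So Eq.(\ref{Bruhat}) gives $\inpr{t^msu}{su}=nz$ for $m$ prime to $N'$, that is,
\begin{equation}\label{twists}
z^2+n\sum_{j\in J'}r_j^2\theta_j^m=z.
\end{equation}

For $b=1$, the space $V'=\C u$ is trivial. For $b=2$, the set $J'$ has one element, and Eq.(\ref{twists}) shows that its twist is $-1$. On $V'$, the operator $s$ is a symmetric unitary $2\times2$ matrix with first column $(-1/2,\sqrt3/2)$, and this determines it.

For $b=5$, the number $N'$ is a power of $5$ by (M4). A twist of order divisible by $25$ would give at least $10$ objects in $J'$, so $N'=5$. Eq.(\ref{twists}) gives $\sum_{j\in J'}\theta_j^m=2$ for $1\leq m\leq4$. Thus the seven twists are $1,1,1$ and the four primitive fifth roots of unity. The submodule generated by $u$ is spanned by $u$ and the $t$-eigencomponents of $su$, all of which are now known. The action on it is determined by $\inpr{\rho(\cdot)u}{u}$, which equals $3$ on the upper triangular subgroup of $SL_2(\F_5)$ and $3z$ elsewhere. This submodule contains the four basis vectors with non-trivial twist, so the action on its orthogonal complement in $V'$ is trivial.

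Hence, after relabeling, the two categories have the same $t$, and their matrices $s$ differ by conjugation by a diagonal matrix of signs $\varepsilon_j$ with $\varepsilon_0=1$. Their fusion coefficients differ by the factors $\varepsilon_i\varepsilon_j\varepsilon_k$ and are non-negative. So $\varepsilon$ defines a $\Z_2$-grading. The examples have no non-trivial invertible objects, and therefore no non-trivial gradings \cite{GN}. Thus $\varepsilon=1$.
\end{proof}

\begin{cor}\label{centers}
Let $\cA$ be a spherical fusion category, and let $p\geq5$ be a prime which divides the norm of $\dim\cA$ but not $\dim\cA$ itself. Assume that the order of each twist of $\cZ(\cA)$ is a power of $p$ or prime to $p$. Then either $\dim\cA$ has degree at most $2$ over $\Q$, or $\cZ(\cA)$ has the modular data of a Galois conjugate of $\cZ(\cA_p)$ or of $\cZ(\EH)$.
\end{cor}

\begin{proof}
By (M4), $\cZ(\cA)$ is grafted at $p$, and Theorem \ref{main} applies. The number $s_{00}=1/\dim\cA$ is totally positive. If $n=2$, its conjugates are among the two numbers $|s_{0j}|$, $j\in\Omega$. If $n\geq3$, then $z=\Tr s_{00}>0$, which leaves only $c=2$ and $c=7/5$.
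\end{proof}

\begin{remark}
Gannon and Morrison asked whether it is a coincidence that $13$ appears for both the Haagerup and the extended Haagerup subfactor \cite{GM}. From the present point of view its two roles are different. In the first case it is one value of a free parameter, while in the second it is forced by Eq.(\ref{T}). By Theorem \ref{block}(4), the category which shares its block of level $13$ with $\cZ(\EH)$, up to signs and Galois conjugation, is $(F_4)_4$.
\end{remark}

\begin{remark}
In the row of rank $12$, the largest conjugate of $\dim\cC$ is $3926.66\ldots$. Potential modular data of this rank and dimension appear in \cite{NRW}. We do not decide whether they are realized.
\end{remark}

\section{The principal series}

The irreducible representations of $SL_2(\F_p)$ of dimension $p+1$ form the principal series. They are induced from the characters $\psi$ of $\F_p^\times$ with $\psi^2\neq1$. For such a block the assumption on the dimension is automatic.

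\begin{theorem}\label{principal}
Let $\cC$ be grafted at $p\geq5$, and assume that $V_p$ is an irreducible representation of $SL_2(\F_p)$ of dimension $p+1$. Then $n=3$ and $p^2$ does not divide $\dim\cC$. Consequently $p\in\{7,13\}$, and $\cC$ has rank $9$, $10$, $12$, $16$ or $22$, as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Each $W_x$ has one element. On the span of the objects of twist $1$, the signed permutation $P$ has eigenvalues $\psi(g),\psi(g)^{-1},1,\ldots,1$. A cycle of length $r$ has characteristic polynomial $X^r\pm1$. So $P$ fixes all these basis vectors apart from a single cycle, whose polynomial is $X^2+1$ or $X^3-1$.

In the first case $V_p$ and $V'$ are spanned by basis vectors, which is impossible as $e_0$ lies in neither. In the second case $e_0$ belongs to the cycle, because $e_0\notin V'$. Thus $n=3$ and $u\in V'$.

Let $w\in W$. Then $\Tr y_w=0$ and $\sum_m\varphi(m)=-1$. Summing Lemma \ref{gram} over $k=l$ gives $\Tr y_w^2=2p$. By Eq.(\ref{punit}), the minimal polynomial of $y_w$ is $X^3-pX\pm p^i$ for some $i\in\Z$. Its discriminant $4p^3-27p^{2i}$ is a rational square. Hence
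$$4p^m=L^2+27,\qquad m=3-2i\geq1,\quad L\in\Z.$$

We claim that $m=1$. The quadratic order of discriminant $-27$ has class number one and units $\pm1$. Its element $(L+3\sqrt{-3})/2$ has norm $p^m$ and is coprime to its conjugate. So it equals $\alpha^m$ for some $\alpha=(L'+3M\sqrt{-3})/2$ of norm $p$. For the Lucas pair $(\alpha,\overline\alpha)$ we get $U_m=1/M$. Hence $M=\pm1$, $(\alpha-\overline\alpha)^2=-27$, and $U_\ell=\pm1$ for every prime $\ell$ dividing the odd number $m$. Now $\ell\geq5$ is excluded by (D3), and $\ell=3$ is excluded because $U_3=(3L'^2-27)/4$ is divisible by $3$. This proves the claim.

Therefore $i=1$ and $y_w\in\fp$, so Theorem \ref{block} and Lemma \ref{vacuum} apply. By Lemma \ref{local} with $\ell=p$, the $r_j$ are $p$-integral, and hence so is $z$. It follows that $c=f+p(z-1)/3\equiv f\pmod p$. By Lemma \ref{periods}(1), $c-\eta_0$ has positive valuation at $\fp$. So $p$ does not divide $D=\pm p/(c-\eta_0)$, and Theorem \ref{main} gives the rest.
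\end{proof}

\end{document}
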